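\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\step}[2]{\underline{\textsc{Step #1}}: #2.}

\title[Anomalous dissipation for the generalized SQG equation]{Anomalous dissipation of the Hamiltonian for the generalized SQG equation}
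\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inviscid limit of the generalized Surface Quasi-Geostrophic equation, for every velocity law more singular than the Euler one and every power of the Laplacian. We construct smooth solutions whose initial data converge strongly in the Hamiltonian norm, whose forces tend to zero, and which nevertheless dissipate all but an arbitrarily small fraction of the Hamiltonian in a prescribed time. For the SQG equation the forces vanish in every negative Sobolev space, uniformly in time. Hence compactness of the data is not inherited by the solutions, and the compactness assumption in the recent theorems excluding anomalous dissipation cannot be removed. Moreover, no weak limit of these solutions solves the inviscid equation. The dissipated Hamiltonian is extracted from a rough shear flow by a single wave at the dissipative frequency. Their interaction obeys an effective equation which is elliptic in space-time, and which we solve with arbitrarily many boundary layers at the initial time.
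\end{abstract}

\maketitle

\section{Introduction}

Given $\alpha\in(0,1)$ and $\gamma\in(0,\infty)$, the dissipative generalized Surface Quasi-Geostrophic equation on $\T^2\times[0,T]$ reads
\begin{equation}\label{gSQG}\tag{gSQG$_\nu$}
\left\{\begin{array}{l}
\partial_t\theta^\nu+u^\nu\cdot\nabla\theta^\nu+\nu(-\Delta)^\gamma\theta^\nu=f^\nu\\
u^\nu=\nabla^\perp(-\Delta)^{-\alpha}\theta^\nu\\
\theta^\nu(\cdot,0)=\theta^\nu_0 .
\end{array}\right.
\end{equation}
The datum and the force always have zero spatial average. The value $\alpha=\frac12$ gives the SQG equation, and the endpoint $\alpha=\gamma=1$ would give the Navier--Stokes equations. Smooth solutions satisfy
\begin{equation}\label{balance}
\|\theta^\nu(t)\|^2_{\dot H^{-\alpha}}+2\nu\int_0^t\|\theta^\nu\|^2_{\dot H^{\gamma-\alpha}}\,dt'=\|\theta_0^\nu\|^2_{\dot H^{-\alpha}}+2\int_0^t\langle f^\nu,\theta^\nu\rangle_{\dot H^{-\alpha}}\,dt'.
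\end{equation}
We call $\|\theta^\nu\|^2_{\dot H^{-\alpha}}$ the Hamiltonian, and we speak of anomalous dissipation when the viscous term in \eqref{balance} does not vanish as $\nu\to0^+$.

In two dimensions the Hamiltonian is expected to move towards large scales, out of the reach of viscosity. De Rosa and Yuzbasioglu \cite[Theorem 1.1]{DY} proved a general conditional result in this direction. Suppose that $\{\theta_0^\nu\}_\nu$ is strongly compact in $\dot H^{-\alpha}(\T^2)$, and that $\{f^\nu\}_\nu$ is bounded in
\begin{equation}\label{class}
L^{\frac{\alpha+\gamma}{\gamma}}([0,T];\dot H^{-\alpha}(\T^2))\ \text{ if }\alpha\leq\gamma,\qquad L^\infty([0,T];\dot H^{-\gamma}(\T^2))\ \text{ if }\alpha>\gamma.
\end{equation}
Then, for Leray solutions obeying the same a priori bounds as the smooth ones,
\begin{equation}\label{conditional}
\{\theta^\nu\}_\nu\text{ strongly compact in }L^2([0,T];\dot H^{-\alpha}(\T^2))\quad\Longrightarrow\quad\text{no anomalous dissipation}.
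\end{equation}
This extends \cite{CLLS,LMP} on the Navier--Stokes equations and \cite{DLP} on the critical SQG equation. Compactness of the solutions is known when the data and the forces converge in spaces built on $L^{\frac{2}{1+\alpha}}(\T^2)$ \cite{DLP,DY}; see \cite{CIN} for a Lorentz refinement with another approximation scheme. For $\alpha=1$ it holds for Baire generic data \cite{Gal}, and anomalous dissipation is also excluded for vortex sheets with a distinguished sign \cite{DP,ELL}.

These results leave open the basic question, raised in \cite{DY}, of whether the nonlinear dynamics can destroy the compactness of the data. If it could not, the conclusion of \eqref{conditional} would be unconditional. The example in \cite[Remark 2.11]{DY} does not address this point, since its dissipation comes from data which are themselves noncompact. We show that compactness can be destroyed, and that the Hamiltonian can then be almost entirely dissipated. Set
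$$
\kappa_\alpha:=\max\{0,2\alpha-1\}<\alpha .
$$

\begin{theorem}[Anomalous dissipation]\label{T:main}
Let $\alpha\in(0,1)$, $\gamma\in(0,\infty)$, $T>0$ and $\eps\in(0,1)$ be arbitrary. There exist a nonzero $\theta_0\in\dot H^{-\alpha}(\T^2)$, depending on one variable only, and a family $\{\theta^\nu\}_{\nu\in(0,1)}\subset C^\infty(\T^2\times[0,T])$ of solutions to \eqref{gSQG} such that, as $\nu\to0^+$,
\begin{itemize}
\item[$(i)$] $\theta^\nu_0\to\theta_0$ strongly in $\dot H^{-\alpha}(\T^2)$;
\item[$(ii)$] $f^\nu\to0$ strongly in $C^0([0,T];\dot H^{-\kappa}(\T^2))$ for every $\kappa>\kappa_\alpha$;
\end{itemize}
and
\begin{equation}\label{anomaly}
\liminf_{\nu\to0^+}\,2\nu\int_0^T\|\theta^\nu(t)\|^2_{\dot H^{\gamma-\alpha}}\,dt\geq(1-\eps)\|\theta_0\|^2_{\dot H^{-\alpha}}.
\end{equation}
\end{theorem}

Since $\kappa=\alpha$ is allowed in $(ii)$, the forces do no work in the limit. By $(i)$, the data have no Hamiltonian at vanishing scales. What is dissipated in \eqref{anomaly} is therefore carried to the dissipative scale by the nonlinearity. The forces tend to zero in the class \eqref{class} whenever $\gamma>2\alpha-1$. This covers all $\gamma\geq\alpha$, and all $\gamma>0$ if $\alpha\leq\frac12$. In particular, the compactness assumption in \eqref{conditional} cannot be dropped for the SQG equation, whether the dissipation is subcritical, critical or supercritical. To our knowledge, Theorem \ref{T:main} is the first example of anomalous dissipation of the Hamiltonian with compact data and vanishing forces for any $\alpha<1$.

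Even without compactness one may hope to pass to the limit in the equation, as happens for vortex sheets with a distinguished sign. Our second result rules this out. Weak solutions of the inviscid equation are understood as in \cite[Definition 2.3]{DY}, where the nonlinearity is a continuous quadratic form on $\dot H^{-\alpha}(\T^2)$ \cite{IM}.

\begin{theorem}[Failure of the inviscid limit]\label{T:limit}
The family in Theorem \ref{T:main} can be chosen so that none of its weak limit points in $L^2([0,T];\dot H^{-\alpha}(\T^2))$, as $\nu\to0^+$, is a weak solution of the unforced inviscid equation with datum $\theta_0$. In particular, it does not converge strongly in that space along any sequence $\nu\to0^+$.
\end{theorem}

The closest examples of anomalous dissipation are those for the forced three-dimensional Navier--Stokes equations \cite{BD,Che}. There a planar flow, sustained by the force, mixes a passive third component. In \eqref{gSQG} no component is passive, and here the force sustains nothing in the limit. Inviscid solutions which do not conserve the Hamiltonian are known from convex integration \cite{BSV,BJN}, but that method does not provide smooth viscous approximations. Our construction uses one oscillation of large amplitude, in the spirit of \cite{DM,Chev}. The main difficulty is that, for $\alpha<1$, an oscillation at frequency $\lambda$ with Hamiltonian of order one has an unbounded velocity, of order $\lambda^{1-\alpha}$. Its action on the mean flow must be computed rather than neglected.

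\begin{remark}
Our forces are not identically zero and our data depend on $\nu$, as both are allowed to in \eqref{conditional}. We do not settle the case $f^\nu=0$, $\theta_0^\nu=\theta_0$; see Remark \ref{R:fixed} for a fixed datum with a weaker convergence of the forces. The proof gives no regularity of $\theta_0$ beyond $\dot H^{-\alpha}(\T^2)$, and it does not cover $\alpha=1$.
\end{remark}

\subsection*{Organization of the paper}
In Section \ref{S:waves} we introduce the effective equation and turn its smooth solutions into solutions to \eqref{gSQG}. In Section \ref{S:amplification} we construct effective solutions along which the wave is amplified by an arbitrarily large factor. Theorems \ref{T:main} and \ref{T:limit} are proved in Section \ref{S:conclusion}.

\section{Oscillations vs mean flow}\label{S:waves}

\subsection{Notation}
Points of $\T^2=(\R/2\pi\mathbb Z)^2$ are denoted by $(x,y)$. Norms on $\T$ and $\T^2$ are taken with respect to the normalized measure. We set $\|g\|^2_{\dot H^m}=\sum_{n\neq0}|n|^{2m}|\hat g(n)|^2$ and $\Lambda=(-\Delta)^{\frac12}$, with the convention that $\Lambda^m$ annihilates constants for $m\neq 0$. Writing
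$$
\{f,g\}:=\nabla^\perp f\cdot\nabla g=f_xg_y-f_yg_x,
$$
the nonlinearity in \eqref{gSQG} is $\{\Lambda^{-2\alpha}\theta,\theta\}$. Throughout the paper
$$
\rho:=2-\alpha\in(1,2),\qquad z(p):=\frac{p}{\sqrt{1+p^2}},
$$
and $\beta>0$ is a parameter which will be fixed in Section \ref{S:conclusion}.

\subsection{Main idea behind Theorem \ref{T:main}}
This subsection is only heuristic. The proof has three ingredients.

\subsubsection*{$(1)$ A wave with parallel crests}
Consider a wave $\lambda^\alpha\sin(\lambda\phi)$ with $\nu\lambda^{2\gamma}=\beta$. In general its self-interaction has relative size $\lambda^{1-\alpha}$. This leading term cancels if the crests are parallel curves. We keep them parallel by confining the wave to thin lanes, which follow the vertical translates of a graph $y=h(x,t)$ transported by a shear flow. Incompressibility then forces $|\nabla\phi|$ to be proportional to the length $L(t)$ of the graph. The Hamiltonian of the wave is proportional to $L^{-2\alpha}$, so it grows when the shear straightens the graph. This is a form of the Orr mechanism \cite{Orr}.

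\subsubsection*{$(2)$ An elliptic effective equation}
The wave acts on the shear like a string with negative tension, as in the long-wave instability of the Kolmogorov flow \cite{MS}. The resulting equation for the slope $s=h_x$ is elliptic in space-time. Its Cauchy problem is ill-posed, but we are free to prescribe $s$ at the initial time and to read off the initial shear from the solution. Duchon and Robert \cite{DR} used this point of view for vortex sheets.

\subsubsection*{$(3)$ Many boundary layers}
By ellipticity, a fine corrugation of the initial graph disappears in a thin initial layer, and the shear which undoes it is absorbed by the wave. Nothing of it remains to stretch the wave at later times. As in Nash's construction of isometric embeddings \cite{Nash}, each corrugation increases the initial length by a definite amount. After many of them $L(0)$ is large, so that almost all the Hamiltonian is initially in the shear. Shortly afterwards the graph is nearly flat, almost all the Hamiltonian is in the wave, and viscosity removes it at rate $2\beta$.

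\subsection{The effective equation}
To a function $s$ on $\T\times[0,T]$ with zero average in $x$ we associate the functions of time
\begin{equation}\label{LZE}
L:=\fint_\T\sqrt{1+s^2}\,dx,\qquad Z:=\exp\Big(-2\beta\int_0^tL^{2\gamma}\,dt'\Big),\qquad E:=ZL^{-2\alpha},\qquad\tau:=\frac{\alpha E}{L}.
\end{equation}
We write $L[s]$, $\tau[s]$, and so on, when needed. Note that $L\geq1$ and $0<\tau\leq\alpha$. The effective equation is
\begin{equation}\label{eff}
s_{tt}=\tau\,\Lambda^{2\rho}z(s).
\end{equation}
The shear flow and the total Hamiltonian of a solution are
$$
\Theta:=-\Lambda^{2\alpha-2}s_t,\qquad\cE:=\|\Theta\|^2_{\dot H^{-\alpha}}+E=\|s_t\|^2_{\dot H^{-\rho}}+E.
$$
For smooth solutions $\frac{d}{dt}\|s_t\|^2_{\dot H^{-\rho}}=2\tau\fint z(s)s_t\,dx=2\tau L'$, while $E'=-2\tau L'-2\beta L^{2\gamma}E$. Hence
\begin{equation}\label{eff balance}
\cE'=-2\beta L^{2\gamma}E.
\end{equation}

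We will use the classical expansion of a pseudodifferential operator on an oscillating function, see \cite[Chapter VIII, \S7]{Tay}.

\begin{lemma}[Oscillatory expansion]\label{L:WKB}
Let $m\in\R$ and $p(\xi)=|\xi|^m$. Let $a\in C^\infty(\T^2\times[0,T])$, and let $\phi$ be a smooth real function, defined near the support of $a$, with $\nabla\phi\neq0$. For all $J\geq1$, $l\geq0$ and $\lambda\geq1$,
$$
\Lambda^m(ae^{i\lambda\phi})=e^{i\lambda\phi}\sum_{j<J}\lambda^{m-j}a_j+R_J,\qquad\|R_J\|_{C^l(\T^2\times[0,T])}\leq C\lambda^{m-J+l}.
$$
The $a_j$ are obtained by applying to $a$ differential operators independent of $\lambda$, with
$$
a_0=|\nabla\phi|^ma,\qquad a_1=-i\Big(\nabla p(\nabla\phi)\cdot\nabla a+\frac12\nabla^2p(\nabla\phi):\nabla^2\phi\,a\Big).
$$
For fixed $\phi$, the constant $C$ is bounded by a multiple of a $C^N$ norm of $a$.
\end{lemma}

\begin{proposition}[From effective to viscous solutions]\label{P:realization}
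Let $s$ be a smooth solution to \eqref{eff}. For every sufficiently large integer $k$ and every $\nu>0$ there is a smooth zero-average solution $\theta=\theta^{k,\nu}$ to \eqref{gSQG}, $\frac{2\pi}{k}$-periodic in $y$ and with force $f=f^{k,\nu}$, such that for every $\kappa>\kappa_\alpha$
\begin{equation}\label{realization}
\lim_{k\to\infty}\limsup_{\nu\to0^+}\sup_{t\in[0,T]}\Big(\|f\|_{\dot H^{-\kappa}}+\big|\|\theta-\Theta\|^2_{\dot H^{-\alpha}}-E\big|+\big|\|\theta\|^2_{\dot H^{-\alpha}}-\cE\big|\Big)=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $h(x,t)$ and $\Psi(x,t)$ be the zero-average functions with $h_x=s$ and $\Psi_x=h_t$. Then $\Theta=\Lambda^{2\alpha}\Psi$, and \eqref{eff} becomes
\begin{equation}\label{mean equation}
\Theta_t=\tau\,\partial_x^2z(s).
\end{equation}

\step{1}{Parallel crests}

Let $\Gamma_t$ be the graph of $h(\cdot,t)$ in $\T\times\R$. Let $d$ be the signed distance from $\Gamma_t$, positive above it, and set $\phi:=Ld$. In a neighborhood of $\Gamma_t$ of uniform width, $\phi$ is smooth and
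\begin{equation}\label{eikonal}
|\nabla\phi|=L(t),\qquad\nabla^2\phi\,\nabla\phi=0.
\end{equation}
For small $|c|$ the level set $\{\phi=c\}$ is a graph $y=h(x,t)+N(x,c,t)$, where $N$ is smooth and
$$
N(x,0,t)=0,\qquad N_c(x,0,t)=\frac{\sqrt{1+s^2}}{L}.
$$
The curve $\Gamma_t$ has length $2\pi L$ and total curvature $\int_\T\partial_x\arctan s\,dx=0$. The signed area between $\Gamma_t$ and its parallel curve at distance $d$ is therefore exactly $2\pi Ld$, that is,
\begin{equation}\label{area}
\fint_\T N(x,c,t)\,dx=c.
\end{equation}
Consequently $\hat Q(x,c,t):=\int_0^xN_t(x',c,t)\,dx'$ is periodic in $x$. The function $Q:=\hat Q(x,\phi,t)$ is smooth near $\Gamma_t$ and vanishes on it. Differentiating $\phi(x,h+N,t)=c$ in time gives $\phi_t+(h_t+N_t)\phi_y=0$. Since $\{\Psi,\phi\}=h_t\phi_y$ and $\{Q,\phi\}=\hat Q_x\phi_y=N_t\phi_y$, we obtain
\begin{equation}\label{phase}
\phi_t+\{\Psi+Q,\phi\}=0.
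\end{equation}
Finally, on $\Gamma_t$ we have $\Delta d=-\partial_xz(s)$, and $\{\cdot,d\}$ is the derivative with respect to arclength. Hence
\begin{equation}\label{curvature}
\{\Delta\phi,\phi\}=-\frac{L^2}{\sqrt{1+s^2}}\,\partial_x^2z(s)\qquad\text{on }\Gamma_t.
\end{equation}

\step{2}{The ansatz}

Fix $c_0>0$ so small that, for all large $k$, the lane $\{|\phi|\leq 2c_0/k\}$ is contained in $\{|y-h|<\pi/k\}$. Functions supported in this lane will be extended $\frac{2\pi}{k}$-periodically in $y$, and regarded as functions on $\T^2$. Choose an even $\chi\in C^\infty_c(-c_0,c_0)$ with $\int_\R\chi^2=4\pi$, and $\tilde\chi\in C_c^\infty(-2c_0,2c_0)$ equal to $1$ on $[-c_0,c_0]$. With $\lambda:=(\beta/\nu)^{\frac1{2\gamma}}$ define
$$
P:=\tilde\chi(k\phi)Q,\qquad\bar\psi:=\Psi+P,\qquad\bar\theta:=\Lambda^{2\alpha}\bar\psi,\qquad w:=\lambda^\alpha Z^{\frac12}\chi(k\phi)\sin(\lambda\phi).
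$$
By \eqref{area}, the average on $\T^2$ of a function $G(\phi)$ supported in the lanes is $\frac{k}{2\pi}\int_\R G$. In particular $w$ has zero average, and $\fint_{\T^2}\chi^2(k\phi)=2$. By \eqref{phase} and \eqref{LZE},
\begin{equation}\label{transport}
w_t+\{\bar\psi,w\}=-\beta L^{2\gamma}w.
\end{equation}
The velocity of the wave also transports $\bar\theta$. This produces a term of size $\lambda^{1-\alpha}$, which we remove by a small change of the mean flow. Let $\zeta(t):=(\lambda L)^{-2\alpha}$, fix an integer $J$ with $2\alpha J>1+\alpha$, and set
$$
\tilde\psi:=\bar\psi+\sum_{j=1}^{J-1}\zeta^j\Lambda^{2\alpha j}\bar\psi,\qquad\tilde\theta:=\Lambda^{2\alpha}\tilde\psi,\qquad\theta:=\tilde\theta+w.
$$
Then
\begin{equation}\label{dispersion}
\tilde\psi-\zeta\tilde\theta=\bar\psi-\zeta^J\Lambda^{2\alpha J}\bar\psi.
\end{equation}
We define $f$ so that $\theta$ solves \eqref{gSQG}. It is smooth, has zero average, and equals
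\begin{equation}\label{force}
\begin{aligned}
f&=\big(\tilde\theta_t+\{\tilde\psi,\tilde\theta\}+\nu\Lambda^{2\gamma}\tilde\theta\big)+\big(w_t+\{\tilde\psi-\zeta\tilde\theta,w\}+\nu\Lambda^{2\gamma}w\big)\\
&\quad+\{\Lambda^{-2\alpha}w-\zeta w,\tilde\theta\}+\{\Lambda^{-2\alpha}w,w\}.
\end{aligned}
\end{equation}

\step{3}{The limit $\nu\to0^+$}

Here $k$ is fixed and the constants may depend on it. All errors are uniform on $\T^2\times[0,T]$. By Lemma \ref{L:WKB} and \eqref{eikonal},
\begin{equation}\label{viscous}
\nu\Lambda^{2\gamma}w=\beta L^{2\gamma}w+O(\lambda^{\alpha-1}),
\end{equation}
and, for a smooth $a_2$ independent of $\lambda$,
\begin{equation}\label{stream}
\begin{aligned}
\Lambda^{-2\alpha}w&=\zeta w+\alpha\lambda^{-1-\alpha}Z^{\frac12}L^{-2\alpha-2}\big(2kL^2\chi'(k\phi)+\chi(k\phi)\Delta\phi\big)\cos(\lambda\phi)\\
&\quad+\lambda^{-2-\alpha}\operatorname{Im}(a_2e^{i\lambda\phi})+O_{C^1}(\lambda^{-2-\alpha}).
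\end{aligned}
\end{equation}
Since $\tilde\psi\to\bar\psi$ in $C^\infty(\T^2\times[0,T])$, the first term in \eqref{force} converges to $\bar\theta_t+\{\bar\psi,\bar\theta\}$. The second is $O(\lambda^{1+\alpha-2\alpha J}+\lambda^{\alpha-1})$ by \eqref{transport}, \eqref{dispersion} and \eqref{viscous}. The third is $O(\lambda^{-\alpha})$ by \eqref{stream}. For the last one, recall that $w$ is a function of $\phi$ and $t$, so that
$$
\{\cdot,w\}=\big(\lambda^{1+\alpha}Z^{\frac12}\chi(k\phi)\cos(\lambda\phi)+O(\lambda^\alpha)\big)\{\cdot,\phi\}.
$$
The operator $\{\cdot,\phi\}$ annihilates every function of $\phi$ and $t$. Applying it to \eqref{stream} we find
$$
\{\Lambda^{-2\alpha}w,w\}=\cR\,\big(1+\cos(2\lambda\phi)\big)+O(\lambda^{-1}),\qquad\cR:=\frac\alpha2ZL^{-2\alpha-2}\chi^2(k\phi)\{\Delta\phi,\phi\}.
$$
The function $\cR\cos(2\lambda\phi)$ is bounded, and each of its Fourier coefficients tends to zero uniformly in time. Thus it tends to zero in $\dot H^{-\kappa}$, and
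\begin{equation}\label{Fk}
f\to F_k:=\bar\theta_t+\{\bar\psi,\bar\theta\}+\cR\qquad\text{in }C^0([0,T];\dot H^{-\kappa}(\T^2)).
\end{equation}
Moreover, \eqref{stream} gives $\|w\|^2_{\dot H^{-\alpha}}=\zeta\|w\|^2_{L^2}+O(\lambda^{-1})\to E$, while $\langle w,\bar\theta\rangle_{\dot H^{-\alpha}}$ and $\langle w,\Theta\rangle_{\dot H^{-\alpha}}$ tend to zero. Therefore, uniformly in time,
\begin{equation}\label{energies}
\|\theta-\Theta\|^2_{\dot H^{-\alpha}}\to\|P\|^2_{\dot H^\alpha}+E,\qquad\|\theta\|^2_{\dot H^{-\alpha}}\to\|\bar\theta\|^2_{\dot H^{-\alpha}}+E.
\end{equation}

\step{4}{The limit $k\to\infty$}

Now the constants are independent of $k$. We say that a family of functions has \emph{order} $m$ if it has the form $k^mG(x,k(y-h(x,t)),t)$, where $G(x,\xi,t)$ may depend on $k$ but is bounded in $C^\infty(\T^2\times[0,T])$. The vector fields
$$
D:=\partial_t+h_t\partial_y=\partial_t+\{\Psi,\cdot\},\qquad X:=\partial_x+s\,\partial_y
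$$
preserve the order, and $\partial_y$ raises it by one. Since $\{f_1,f_2\}=Xf_1\,\partial_yf_2-\partial_yf_1\,Xf_2$, the bracket of families of orders $m_1$ and $m_2$ has order $m_1+m_2+1$.

As $\phi$ and $Q$ vanish on $\Gamma_t$, the family $\cR$ has order $0$ and $P=k^{-1}G(x,k(y-h),t)$ has order $-1$. In particular
$$
\|\bar\theta-\Theta\|_{\dot H^{-\alpha}}=\|P\|_{\dot H^\alpha}\leq\|P\|_{L^2}^{1-\alpha}\|\nabla P\|_{L^2}^\alpha\leq Ck^{\alpha-1}.
$$
With \eqref{energies}, this takes care of the last two terms in \eqref{realization}.

Expand $G=\sum_jG_j(x,t)e^{ij\xi}$. To each term with $j\neq0$ we apply Lemma \ref{L:WKB}, after a fixed partition of unity, with phase $\operatorname{sign}(j)(y-h)$ and parameter $|j|k$. The result is $e^{ijk(y-h)}$ times a function of $(x,t)$, because $\Lambda$ commutes with translations in $y$. Taking sufficiently many terms of the expansion and summing in $j$, we get
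\begin{equation}\label{LambdaP}
\Lambda^{2\alpha}P=k^{2\alpha-1}(1+s^2)^\alpha\big(|\partial_\xi|^{2\alpha}G\big)(x,k(y-h),t)+P',
\end{equation}
where $P'$ has order $m_\alpha:=\max\{2\alpha-2,-1\}<0$. It follows that
$$
F_k=\Theta_t+\cR+D\Lambda^{2\alpha}P-P_y\Theta_x+\{P,\Lambda^{2\alpha}P\}
$$
has order $\kappa_\alpha$. Denote by $\langle\cdot\rangle$ the average in $y$. The function $F_k-\langle F_k\rangle$ contains only frequencies of modulus at least $k$, so its $\dot H^{-\kappa}$ norm is $O(k^{\kappa_\alpha-\kappa})$.

We are left with $\langle F_k\rangle$. Changing variables by $y=h+N(x,c,t)$ and using \eqref{curvature},
$$
\langle\cR\rangle=\frac\alpha2ZL^{-2\alpha-2}\,\frac{\int_\R\chi^2}{2\pi}\,\frac{\sqrt{1+s^2}}{L}\,\{\Delta\phi,\phi\}\big|_{\Gamma_t}+O(k^{-1})=-\tau\,\partial_x^2z(s)+O(k^{-1}).
$$
Thus $\Theta_t+\langle\cR\rangle=O(k^{-1})$ by \eqref{mean equation}. Next, $\langle D\Lambda^{2\alpha}P\rangle=\partial_t\Lambda^{2\alpha}\langle P\rangle=O(k^{-1})$ and $\langle P_y\Theta_x\rangle=0$. Finally,
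$$
\langle\{P,\Lambda^{2\alpha}P\}\rangle=-\partial_x\langle P_y\Lambda^{2\alpha}P\rangle=-\partial_x\langle P_yP'\rangle=O(k^{m_\alpha}),
$$
by \eqref{LambdaP} and the identity $\int_\T G_\xi\,|\partial_\xi|^{2\alpha}G\,d\xi=0$. Hence $F_k\to0$ in $C^0([0,T];\dot H^{-\kappa}(\T^2))$, and \eqref{realization} follows from \eqref{Fk}.
\end{proof}

\section{Unbounded amplification}\label{S:amplification}

The trivial solution $s=0$ to \eqref{eff} has $\cE=E=e^{-2\beta t}$. It describes a decaying wave with straight crests, which holds all the Hamiltonian from the start. We now show that almost the same decay occurs for solutions in which the wave initially holds an arbitrarily small part of it.

\begin{proposition}[Unbounded amplification]\label{P:amplification}
For every $\eta>0$ there is a sequence $\{s^n\}_n$ of smooth solutions to \eqref{eff} such that
\begin{itemize}
\item[$(a)$] $E[s^n](0)\to0$;
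\item[$(b)$] $\partial_ts^n(\cdot,0)$ converges strongly in $\dot H^{-\rho}(\T)$;
\item[$(c)$] $|\cE[s^n](t)-e^{-2\beta t}|\leq\eta$ for all $n$ and all $t\in[0,T]$.
\end{itemize}
\end{proposition}

\subsection{The Dirichlet problem}
In this section $\|\cdot\|$ is the norm of $L^2(\T\times(0,T))$. We use the following spaces of functions with zero average in $x$:
$$
Y:=L^2([0,T];\dot H^{-\rho}(\T)),\qquad W:=\big\{v\in L^2([0,T];\dot H^\rho(\T))\,:\,v_{tt}\in Y,\ v(0)=v(T)=0\big\},
$$
with $\|v\|_W:=\|\Lambda^\rho v\|+\|v_{tt}\|_Y$. Expanding in Fourier series in $x$ and in sine series in $t$, one sees that $\|v_t\|\leq C\|v\|_W$, and that the norm
$$
[v]:=\|v\|+\|\Lambda^{-1}v_t\|
$$
is compact with respect to $\|\cdot\|_W$. The usual trace inequalities, Hardy's inequality $\|v/t\|\leq2\|v_t\|$, and the embedding $\dot H^{\frac\rho2}(\T)\subset L^\infty(\T)$, valid since $\rho>1$, give
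\begin{equation}\label{embedding}
\|v\|_{L^\infty}+\|v/t\|+\sup_{t\in[0,T]}\|v_t(t)\|_{\dot H^{-\frac\rho2}}\leq C\|v\|_W.
\end{equation}
Set $\cF(s):=s_{tt}-\tau[s]\Lambda^{2\rho}z(s)$. Its linearization is
\begin{equation}\label{linearization}
\cF'(s)v=v_{tt}-\Lambda^{2\rho}\big(\tau z'(s)v+\tau'[v]z(s)\big),
\end{equation}
where
\begin{equation}\label{tau prime}
\tau'[v]=-\tau\Big((1+2\alpha)\frac{\ell}{L}+4\beta\gamma\int_0^tL^{2\gamma-1}\ell\,dt'\Big),\qquad\ell(t):=\fint_\T z(s)v\,dx.
\end{equation}
A smooth solution $s$ to \eqref{eff} is called \emph{nondegenerate} if $\cF'(s):W\to Y$ is an isomorphism. The solution $s=0$ is nondegenerate, as one checks mode by mode for $\cF'(0)=\partial_t^2-\alpha e^{-2\beta t}\Lambda^{2\rho}$.

We call $q(x,t)$ a \emph{multiplier of size} $A$ if $|\partial_x^jq|\leq At^{-\frac j\rho}$ for $j=0,1,2$. At each time, multiplication by $q$ is bounded by $CA$ in the norms $\|(t^{-\frac1\rho}+\Lambda)^m\cdot\|_{L^2}$ for $m=0$ and $m=2$. Interpolating,
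\begin{equation}\label{multiplier}
\|qu\|_{H^\rho(\T)}\leq CA\big(\|u\|_{H^\rho(\T)}+t^{-1}\|u\|_{L^2(\T)}\big).
\end{equation}
We will also use that $z$ is bounded and holomorphic in the strip $|\operatorname{Im}p|\leq\frac12$. Thus the $j$-th Taylor coefficients of $z$ and of its primitive $\sqrt{1+p^2}$, at any real point, are bounded by $C2^j$ for $j\geq1$.

\begin{lemma}[Uniform analyticity]\label{L:analytic}
Let $s$ be smooth, with zero average in $x$, and a multiplier of size $A$. The map $u\mapsto\cF(s+u)$ is analytic from a ball of $W$ centered at the origin into $Y$, and on this ball
$$
\|\cF'(s+u)-\cF'(s)\|_{W\to Y}\leq C\|u\|_W.
$$
The radius and the constant depend on $s$ only through $A$.
\end{lemma}

\begin{proof}
Let $\cB$ be the space of complex functions with finite norm $\|u\|_{L^\infty}+\|u\|_{L^2H^\rho}+\|u/t\|$. It is a Banach algebra, since $\|uv\|_{H^\rho}\leq C(\|u\|_{L^\infty}\|v\|_{H^\rho}+\|v\|_{L^\infty}\|u\|_{H^\rho})$, and $W\subset\cB$ by \eqref{embedding}. Multipliers act boundedly on $\cB$ by \eqref{multiplier}. So do the average in $x$ and, by Hardy's inequality, the integral $\int_0^t$.

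The $j$-th Taylor coefficients of $z$ and $\sqrt{1+p^2}$, evaluated at $s$, are multipliers of size $C3^j$. Hence $z(s+u)-z(s)$ and $L[s+u]-L[s]$ are given by power series in $u$ which converge in $\cB$, with uniform bounds, on a ball depending only on $A$. Since $1\leq L[s]\leq C$, the same holds for $\tau[s+u]-\tau[s]$ on a smaller ball. As $z(s)$ and $\tau[s]$ are multipliers, it also holds for $\tau[s+u]z(s+u)-\tau[s]z(s)$. The operator $\Lambda^{2\rho}$ maps $\cB$ into $Y$, and we conclude by Cauchy's estimates.
\end{proof}

\subsection{Adding one corrugation}
The point of the next lemma is that the gain in length depends only on a bound for the length, and not on the regularity of the solution.

\begin{lemma}[One corrugation]\label{L:step}
For every $M\geq1$ there is $c_M>0$ with the following property. If $s$ is a nondegenerate solution with $L[s](0)\leq M$, then there are nondegenerate solutions $s^\mu$, indexed by all large integers $\mu$, such that, as $\mu\to\infty$,
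\begin{itemize}
\item[$(a)$] $\liminf L[s^\mu](0)\geq L[s](0)+c_M$;
\item[$(b)$] $\partial_ts^\mu(\cdot,0)\to\partial_ts(\cdot,0)$ in the sense of distributions;
\item[$(c)$] $\cE[s^\mu]\to\cE[s]$ uniformly on $[0,T]$.
\end{itemize}
\end{lemma}

\begin{proof}
We denote by $C_M$ constants depending only on $M$ and $\alpha$. The amplitude $\delta\in(0,1)$ will be chosen small depending only on $M$ and $\alpha$. The constants $C$, and those in the $O(\cdot)$ notation, may depend on everything except $\mu$. The integer $\mu$ is always taken large depending on $s$ and $\delta$. Set
$$
g:=s(\cdot,0),\qquad\tau_0:=\tau[s](0)\geq\alpha M^{-3},\qquad K:=\{x\in\T\,:\,|g(x)|\leq3M\}.
$$
Fix $\chi\in C_c^\infty(-3M,3M)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-2M,2M]$. Since $\fint|g|\leq M$, Chebyshev's inequality gives
\begin{equation}\label{chebyshev}
\fint_\T\chi(g)^2\,dx\geq\frac12.
\end{equation}

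\step{1}{The boundary layer}

We look for $\sigma(p,\xi,r)$, with $p\in\R$, $\xi\in\T$ and $r\geq0$, which has zero average in $\xi$, vanishes for $|p|\geq3M$, and solves
\begin{equation}\label{cell}
\sigma_{rr}=\cT(r)\,|\partial_\xi|^{2\rho}z(p+\sigma),\qquad\sigma(p,\xi,0)=\delta\chi(p)\cos\xi,
\end{equation}
where
$$
\cT:=\alpha\cL^{-1-2\alpha},\qquad\cL(r):=\fint_\T\fint_\T\sqrt{1+\big(g(x)+\sigma(g(x),\xi,r)\big)^2}\,d\xi\,dx.
$$
Let $I:=[-4M,4M]$, $a:=\alpha M^{-3}z'(4M)$ and $c:=\frac12\sqrt a$, so that $\tau_0z'(p)\geq a$ on $I$. Let $\cA$ be the Banach algebra of the functions $\sum_n\sigma_n(r)e^{in\xi}$ with continuous coefficients and finite norm
$$
\sum_{n\in\mathbb Z}(1+|n|)^4\sup_{r\geq0}e^{cr}|\sigma_n(r)|.
$$
The equation in \eqref{cell} reads
$$
\sigma_{rr}-\tau_0z'(p)|\partial_\xi|^{2\rho}\sigma=|\partial_\xi|^{2\rho}G,\qquad G:=\cT\,\big(z(p+\sigma)-z(p)\big)-\tau_0z'(p)\sigma.
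$$
For $p\in I$ and $n\neq0$ put $\omega_n:=\sqrt{\tau_0z'(p)}\,|n|^\rho\geq2c$. We solve \eqref{cell} in the form
\begin{equation}\label{fixed point}
\sigma=\delta\chi(p)e^{-\omega_1r}\cos\xi+S_pG,
\end{equation}
where $(S_pG)_0:=0$ and
$$
(S_pG)_n(r):=-\frac{|n|^{2\rho}}{2\omega_n}\int_0^\infty\big(e^{-\omega_n|r-r'|}-e^{-\omega_n(r+r')}\big)G_n(r')\,dr'.
$$
The operator $S_p$ has norm at most $2/a$ on $\cA$. It depends smoothly on $p$, by the resolvent identity $S_p-S_q=\tau_0(z'(p)-z'(q))S_pS_q$.

The map $\sigma\mapsto\cT$ is Lipschitz in the uniform norms, and $\cT=\tau_0$ when $\sigma=0$. Therefore, on a small ball of radius $R$ in $\{\sigma\in C^0(I;\cA):\sigma=0\text{ for }|p|\geq3M\}$, the map $\sigma\mapsto G$ vanishes at the origin and has Lipschitz constant $C_MR$. For small $\delta$, the contraction principle gives a real solution to \eqref{fixed point} of norm at most $C_M\delta$. From the equation,
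\begin{equation}\label{cell bounds}
|\sigma|+|\sigma_r|+|\sigma_\xi|+|\sigma_{\xi\xi}|\leq C_M\delta e^{-cr}.
\end{equation}
Now freeze the function $\cT$. Then $\sigma(p,\cdot+\xi_0,\cdot)$ is the fixed point of a uniform contraction in $\cA$ which depends smoothly on $(p,\xi_0)$. Thus all derivatives of $\sigma$ in $(p,\xi)$ exist and are $O(e^{-cr})$. Using \eqref{cell} repeatedly, the same holds for the derivatives involving $r$.

From now on $r:=\mu^\rho t$. For smooth $H$ and every $N$, integration by parts gives
\begin{equation}\label{averaging}
\Big|\fint_\T H(x,\mu x)\,dx-\fint_\T\fint_\T H(x,\xi)\,d\xi\,dx\Big|\leq C_N\mu^{-N}\|H\|_{C^{N+2}(\T^2)}.
\end{equation}
Define
$$
\sigma_\mu(x,t):=\sigma(g(x),\mu x,r)-m_\mu(t)\chi(g(x)),\qquad\tilde s:=s+\sigma_\mu,
$$
where $m_\mu$ is chosen so that $\sigma_\mu$ has zero average in $x$. By \eqref{averaging}, $m_\mu$ and its derivatives are $O(\mu^{-N}e^{-cr})$ for every $N$. Hence \eqref{cell bounds} gives
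\begin{equation}\label{layer bounds}
|\sigma_\mu|\leq C_M\delta e^{-cr}\mathbf 1_K(x),\qquad|\partial_t\sigma_\mu|\leq\frac{C_M\delta}{t},\qquad|\partial_x^j\sigma_\mu|\leq C_M\delta\mu^je^{-cr}\quad(j=1,2).
\end{equation}
In particular $\tilde s$ is a multiplier of size $C$. Interpolating between the bounds on $z(\tilde s)-z(s)$ and on its second derivative in $x$, we also get
\begin{equation}\label{z bound}
\|\Lambda^\rho z(\tilde s)(t)\|_{L^2(\T)}\leq C+C_M\delta\mu^\rho e^{-cr}\leq C+\frac{C_M\delta}{t}.
\end{equation}

\step{2}{The error}

We claim that
\begin{equation}\label{residual}
\|\cF(\tilde s)\|_Y\leq C\big(\mu^{\frac\rho2-1}+\mu^{-\frac\rho2}\big),
\end{equation}
which tends to zero because $\rho<2$. A tilde denotes the quantities \eqref{LZE} associated with $\tilde s$.

As a function of $(x,\xi)$, the difference $\sqrt{1+(s+\sigma)^2}-\sqrt{1+s^2}$ is $O(e^{-cr})$ together with its derivatives. Replacing $s(x,t)$ by $g(x)$ changes it by $O(te^{-cr})=O(\mu^{-\rho}e^{-\frac{cr}2})$. By \eqref{averaging},
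$$
\tilde L=L+\cL(r)-L(0)+O(\mu^{-\rho}e^{-\frac{cr}2}).
$$
Since $\int_0^Te^{-\frac{cr}2}dt\leq C\mu^{-\rho}$, it follows that $\tilde Z=Z+O(\mu^{-\rho})$. Freezing $Z$ and $L$ at $t=0$ in the same way, we get $\tilde\tau=\tau+\cT(r)-\tau_0+O(\mu^{-\rho})$, and then
$$
\tilde\tau z(\tilde s)-\tau z(s)=H(x,\mu x,r)+O(\mu^{-\rho})z(\tilde s)+H_\mu(x,\mu x,t).
$$
Here $H(x,\xi,r):=\cT(r)z\big(g+\sigma(g,\xi,r)\big)-\tau_0z(g)$, the factor $O(\mu^{-\rho})$ depends only on $t$, and $H_\mu(\cdot,\cdot,t)=O(\mu^{-\rho}e^{-\frac{cr}2})$ in $C^2(\T^2)$. We have $\|H_\mu(x,\mu x,t)\|_{\dot H^\rho}\leq Ce^{-\frac{cr}2}$, and $\|\Lambda^\rho z(\tilde s)\|\leq C\mu^{\frac\rho2}$ by \eqref{z bound}. So the last two terms are $O(\mu^{-\frac\rho2})$ in $L^2([0,T];\dot H^\rho(\T))$. Using $\cF(s)=0$ and \eqref{cell}, we arrive at
$$
\|\cF(\tilde s)\|_Y\leq\big\|\mu^{2\rho}(|\partial_\xi|^{2\rho}H)(x,\mu x,r)-\Lambda^{2\rho}\big(H(x,\mu x,r)\big)\big\|_Y+C\mu^{-\frac\rho2}.
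$$
For a smooth $q(x)$ and an integer $N\neq0$,
$$
\big\|(\Lambda^{2\rho}-|N|^{2\rho})(qe^{iNx})\big\|_{\dot H^{-\rho}}\leq C|N|^{\rho-1}\|q\|_{H^4}.
$$
Indeed, the factor in front of $\hat q(l)$ is at most $C|N|^{\rho-1}|l|$ if $|l|\leq|N|/2$, and at most $C|l|^4$ otherwise. We apply this with $N=n\mu$ to the Fourier coefficients of $H$ in $\xi$, recalling that all derivatives of $H$ are $O(e^{-cr})$. The mode $n=0$ contributes $O(e^{-cr})$, and the others $O(\mu^{\rho-1}e^{-cr})$ in total. Since $\|e^{-cr}\|_{L^2(0,T)}\leq C\mu^{-\frac\rho2}$, we obtain \eqref{residual}.

\step{3}{Uniform invertibility}

We show that $\cF'(\tilde s):W\to Y$ is invertible, with an inverse bounded uniformly in $\mu$. Only \eqref{layer bounds} and \eqref{z bound} will be used, so in this step $\tilde s$ stands for $s+\vartheta\sigma_\mu$ with any $\vartheta\in[0,1]$.

Let $v\in W$, $F:=\cF'(\tilde s)v$ and $b:=\tilde\tau z'(\tilde s)$. We have $C^{-1}\leq b\leq C$. Since $|z''|\leq\frac32z'$ and $|\tilde L'|\leq\sup_x|\tilde s_t|$, \eqref{layer bounds} gives
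$$
|b_t|\leq\Big(\frac{C_M\delta}{t}+C\Big)b.
$$
By Hardy's inequality, $\|\sqrt b\,v/t\|\leq2\|\sqrt b\,v_t\|+C_M\delta\|\sqrt b\,v/t\|+C\|v\|$. Thus, for small $\delta$,
\begin{equation}\label{hardy}
\|\sqrt b\,v/t\|\leq3\|\sqrt b\,v_t\|+C\|v\|.
\end{equation}
Testing \eqref{linearization} with $-bv$ we obtain
\begin{equation}\label{energy}
\begin{aligned}
\|\sqrt b\,v_t\|^2+\|\Lambda^\rho(bv)\|^2&\leq\big(C_M\delta\|\sqrt b\,v/t\|+C\|v\|\big)\|\sqrt b\,v_t\|\\
&\quad+\big(\|F\|_Y+\|\tilde\tau'[v]\Lambda^\rho z(\tilde s)\|\big)\|\Lambda^\rho(bv)\|.
\end{aligned}
\end{equation}
To estimate the term containing $\tilde\tau'[v]$, split $\ell=\fint z(\tilde s)v\,dx$ as $\ell_1+\ell_2$, with
$$
\ell_1:=\fint_\T z(s)v\,dx,\qquad|\ell_2|\leq C_M\delta\|\mathbf 1_Kv(t)\|_{L^2(\T)}.
$$
By \eqref{tau prime}, $|\tilde\tau'[v]|\leq3\tilde\tau|\ell_1|+3\tilde\tau|\ell_2|+C\int_0^t|\ell|$. Since $s$ is smooth and $\ell_1(0)=0$, Hardy's inequality gives
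$$
\|\ell_1/t\|\leq2\|\ell_1'\|\leq C[v],\qquad\Big\|\frac1t\int_0^t|\ell|\Big\|\leq C\|v\|.
$$
There is $t_1>0$, depending on $s$, such that $|\tilde s|\leq4M$ on $K\times[0,t_1]$. On this set $\tilde\tau\leq\sqrt{\tilde\tau}\leq C_M\sqrt b$, and therefore $\|\tilde\tau\ell_2/t\|\leq C_M\delta\|\sqrt b\,v/t\|+C\|v\|$. Together with \eqref{z bound}, these bounds yield
\begin{equation}\label{nonlocal}
\|\tilde\tau'[v]\Lambda^\rho z(\tilde s)\|\leq C_M\delta^2\|\sqrt b\,v/t\|+C[v].
\end{equation}
We insert \eqref{hardy} and \eqref{nonlocal} into \eqref{energy}. We then fix $\delta$, depending only on $M$ and $\alpha$, so small that the terms with $C_M$ are absorbed. This gives $\|v_t\|+\|\Lambda^\rho(bv)\|\leq C(\|F\|_Y+[v])$. As $1/b$ is a multiplier of size $C$, \eqref{multiplier} and Hardy's inequality give the same bound for $\|\Lambda^\rho v\|$. The equation gives it for $\|v_{tt}\|_Y$. Hence
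\begin{equation}\label{semi}
\|v\|_W\leq C\big(\|\cF'(\tilde s)v\|_Y+[v]\big).
\end{equation}

The term $[v]$ can be dropped for large $\mu$, uniformly in $\vartheta$. Otherwise there are $\mu_j\to\infty$, $\vartheta_j\in[0,1]$ and $v_j$ with $\|v_j\|_W=1$ and $\cF'(s+\vartheta_j\sigma_{\mu_j})v_j\to0$ in $Y$. Along a subsequence, $v_j\rightharpoonup v$ in $W$ and $[v_j-v]\to0$. The functions $\sigma_{\mu_j}$ are uniformly bounded and tend to zero for $t>0$. We can thus pass to the limit in \eqref{linearization}, in the sense of distributions, and get $\cF'(s)v=0$. By nondegeneracy $v=0$, which contradicts \eqref{semi}.

For fixed large $\mu$, the operators $\cF'(s+\vartheta\sigma_\mu)$ depend continuously on $\vartheta$, are uniformly bounded from below, and are invertible at $\vartheta=0$. By the method of continuity, the operator at $\vartheta=1$ is invertible, with an inverse bounded uniformly in $\mu$.

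\step{4}{Conclusion}

Let again $\tilde s=s+\sigma_\mu$. By Lemma \ref{L:analytic}, Step 3 and \eqref{residual}, the map $u\mapsto u-\cF'(\tilde s)^{-1}\cF(\tilde s+u)$ is a contraction of a small ball of $W$ for large $\mu$. Its fixed point $u_\mu$ tends to zero in $W$. The function $s^\mu:=\tilde s+u_\mu$ solves \eqref{eff}, and $\cF'(s^\mu)$ is an isomorphism.

To see that $s^\mu$ is smooth we use translation invariance, as in \cite{Ang}. For fixed $\mu$, the map $(x_0,u)\mapsto\cF(\tilde s(\cdot+x_0)+u)$ is smooth near $(0,u_\mu)$, since the coefficients of the series in Lemma \ref{L:analytic} depend smoothly on $x_0$. It vanishes along the continuous curve $x_0\mapsto u_\mu(\cdot+x_0)\in W$. By the implicit function theorem this curve is smooth, that is, $\partial_x^ju_\mu\in W$ for all $j$. Thus $s^\mu\in C^0([0,T];H^j(\T))$ for all $j$, and \eqref{eff} then gives smoothness in time.

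Since $u_\mu(\cdot,0)=0$, by \eqref{averaging}, Taylor's formula and \eqref{chebyshev} we have
$$
\lim_{\mu\to\infty}L[s^\mu](0)=\fint_\T\fint_\T\sqrt{1+(g+\delta\chi(g)\cos\xi)^2}\,d\xi\,dx\geq L[s](0)+\frac{z'(4M)\delta^2}{8}.
$$
This is $(a)$. As $\sigma_r$ has zero average in $\xi$, \eqref{averaging} shows that $\partial_t\sigma_\mu(\cdot,0)\to0$ in the sense of distributions. With \eqref{embedding} this gives $(b)$. Finally, the $s^\mu$ are uniformly bounded, $s^\mu(\cdot,t)\to s(\cdot,t)$ uniformly for each $t>0$, and $\partial_ts^\mu(\cdot,T)\to\partial_ts(\cdot,T)$ in $\dot H^{-\rho}(\T)$. Property $(c)$ follows by dominated convergence from the identity $\cE(t)=\cE(T)+2\beta\int_t^TL^{2\gamma}E\,dt'$, which is a consequence of \eqref{eff balance}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:amplification}]
Start from $s^0=0$, and write $L_n:=L[s^n](0)$ and $V_n:=\partial_ts^n(\cdot,0)$. Given a nondegenerate solution $s^n$, we apply Lemma \ref{L:step} with $M=\lceil L_n\rceil$ and with $\mu$ large. We obtain a nondegenerate solution $s^{n+1}$ such that
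$$
L_{n+1}\geq L_n+\frac{c_M}2,\qquad\sup_{[0,T]}\big|\cE[s^{n+1}]-\cE[s^n]\big|\leq2^{-n-1}\eta,
$$
and, since $V_0,\dots,V_n$ are smooth,
$$
\big|\langle V_{n+1}-V_n,V_j\rangle_{\dot H^{-\rho}}\big|\leq2^{-n}\qquad\forall j\leq n.
$$
Property $(c)$ is immediate. If $\{L_n\}_n$ were bounded, then $M$ would take finitely many values and the increments $L_{n+1}-L_n$ would be bounded from below, which is absurd. Hence $L_n\to\infty$ and $E[s^n](0)=L_n^{-2\alpha}\to0$, proving $(a)$. It follows that $\|V_n\|^2_{\dot H^{-\rho}}=\cE[s^n](0)-E[s^n](0)$ converges. For $n>j$,
$$
\|V_n-V_j\|^2_{\dot H^{-\rho}}=\|V_n\|^2_{\dot H^{-\rho}}-\|V_j\|^2_{\dot H^{-\rho}}-2\langle V_n-V_j,V_j\rangle_{\dot H^{-\rho}}\leq\|V_n\|^2_{\dot H^{-\rho}}-\|V_j\|^2_{\dot H^{-\rho}}+2^{2-j}.
$$
So $\{V_n\}_n$ is a Cauchy sequence, which proves $(b)$.
\end{proof}

\section{Anomalous dissipation}\label{S:conclusion}

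It remains to combine the two propositions by a diagonal argument.

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\eta:=\eps/4$, and fix $\beta$ so large that $e^{-\beta T}\leq\eta$. Let $\{s^n\}_n$ be given by Proposition \ref{P:amplification}, and let $\Theta^n$ be the corresponding shear flows. By $(b)$, $\Theta^n(\cdot,0)$ converges in $\dot H^{-\alpha}(\T^2)$ to some $\theta_0$ independent of $y$.

For each $n\geq1$ we apply Proposition \ref{P:realization} to $s^n$, with $\kappa=\kappa_\alpha+\frac1n$. We find $k_n\geq n$ and $\nu_n\in(0,1)$ such that the supremum in \eqref{realization} is at most $\frac1n$ for $k=k_n$ and all $\nu\leq\nu_n$. We may assume that $\nu_n$ decreases to zero. For $\nu\in(\nu_{n+1},\nu_n]$ let $\theta^\nu$ be the solution associated with $s^n$, $k_n$ and $\nu$. For $\nu>\nu_1$ set $\theta^\nu=0$.

Property $(ii)$ holds by construction. Property $(i)$ follows from
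$$
\|\theta_0^\nu-\Theta^n(\cdot,0)\|^2_{\dot H^{-\alpha}}\leq E[s^n](0)+\frac1n\qquad\forall\nu\in(\nu_{n+1},\nu_n].
$$
Moreover,
$$
\limsup_{\nu\to0^+}\sup_{t\in[0,T]}\big|\|\theta^\nu(t)\|^2_{\dot H^{-\alpha}}-e^{-2\beta t}\big|\leq\eta,
$$
and therefore
\begin{equation}\label{drop}
\|\theta_0\|^2_{\dot H^{-\alpha}}\geq1-\eta,\qquad\limsup_{\nu\to0^+}\sup_{t\in[\frac T2,T]}\|\theta^\nu(t)\|^2_{\dot H^{-\alpha}}\leq2\eta.
\end{equation}
The last term in \eqref{balance} tends to zero by $(ii)$ with $\kappa=\alpha$. We conclude that
\begin{equation}\label{half}
\liminf_{\nu\to0^+}\,2\nu\int_0^{\frac T2}\|\theta^\nu(t)\|^2_{\dot H^{\gamma-\alpha}}\,dt\geq\|\theta_0\|^2_{\dot H^{-\alpha}}-2\eta\geq(1-\eps)\|\theta_0\|^2_{\dot H^{-\alpha}},
\end{equation}
which implies \eqref{anomaly}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:limit}]
Let $\theta$ be a weak limit point of the family just constructed. It is independent of $y$, because the period $2\pi/k_n$ tends to zero. The nonlinearity vanishes on smooth functions independent of $y$, and by continuity on all such elements of $\dot H^{-\alpha}(\T^2)$. If $\theta$ were a weak solution with datum $\theta_0$, we would thus have $\theta(t)=\theta_0$ for almost every $t$. By \eqref{drop} and lower semicontinuity this would give
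$$
1-\eta\leq\frac2T\int_{\frac T2}^T\|\theta(t)\|^2_{\dot H^{-\alpha}}\,dt\leq2\eta,
$$
contradicting $\eta<\frac14$. Finally, a strong limit point would be a weak solution with datum $\theta_0$, by $(i)$, $(ii)$ and the continuity of the nonlinearity. So there is none.
\end{proof}

\begin{remark}\label{R:fixed}
One can take $\theta_0^\nu=\theta_0$ for all $\nu$, with solutions smooth for $t>0$ except at two times, if the forces are only required to vanish in $L^1([0,T];\dot H^{-\alpha}(\T^2))$. Indeed, $e^{-\nu t(-\Delta)^\gamma}\theta_0$ solves the unforced equation, because it is independent of $y$. After a sufficiently short time it is smooth and still close to $\theta_0$. Join it to the datum of Theorem \ref{T:main} by linear interpolation on a second, much shorter interval, and continue with a time translate of $\theta^\nu$. The additional force tends to zero in $L^1([0,T];\dot H^{-\alpha}(\T^2))$ by $(i)$, and \eqref{anomaly} still holds by \eqref{half}.
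\end{remark}

\end{document}
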